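\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\F}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\X}{\mathbf X}
\newcommand{\Y}{\mathbf Y}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[SDEs with rough oblique reflection]{Stochastic differential equations with rough oblique reflection on non-smooth time-dependent domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove strong existence and pathwise uniqueness for obliquely reflected stochastic differential equations in moving Lipschitz domains, in two settings. For Lipschitz coefficients with possibly degenerate noise, the domain need only be continuous in time, and the direction of reflection may be a difference of convex functions in space and of bounded variation in time. For nondegenerate noise and domains that are $1/2$-H\"older in time, the drift may be bounded and measurable, and the direction of reflection need only be parabolically H\"older continuous of some order $\alpha>1/2$. The first result contains the SDE theorem of Lundstr\"om and \"Onskog. The second lowers the $C^2$ assumption of Dupuis and Ishii to $C^\alpha$, also in fixed domains, and extends theorems of Bass and Burdzy and of Yang and Zhang.

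\vspace{0.2cm}
\noindent 2020 \textit{Mathematics Subject Classification.} 60H10, 60J60, 60J55, 35K20.
\end{abstract}
\maketitle

\section{Introduction}

This article concerns stochastic differential equations (SDEs) reflected along an oblique vector field $\gamma$ at the boundary of a bounded domain that is Lipschitz in space and moves in time. We show that a unique strong solution exists as soon as the motion is continuous, if $\gamma$ is regular enough. We also show that nondegenerate noise gives uniqueness for fields $\gamma$ that are only H\"older continuous of order $\alpha>1/2$, if the motion is $1/2$-H\"older.

The construction of reflected SDEs through the Skorohod problem is due to Tanaka \cite{T}, Lions and Sznitman \cite{LS} and Saisho \cite{S}. In fixed Lipschitz domains, Dupuis and Ishii \cite[Case 1]{DI93} obtained strong solutions for $\gamma\in C^2$. For moving domains with an exterior sphere condition, Nystr\"om and \"Onskog \cite{NO} constructed weak solutions. Our starting point is the theorem of Lundstr\"om and \"Onskog \cite[Theorem 2.7]{LO}. It gives a unique strong solution when the coefficients are Lipschitz, $\gamma\in C_b^{1,2}$ and the boundary is $W^{1,p}$ in time for some $p>1$.

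Rougher data have been treated for normal reflection in fixed domains. Bass and Burdzy \cite{BB} proved pathwise uniqueness for reflected Brownian motion in $C^{1,\alpha}$ domains with $\alpha>1/2$, and Bass, Burdzy and Chen \cite{BBC} did so in a class of planar Lipschitz domains. Yang and Zhang \cite{YZ} allowed a bounded measurable drift in $C^3$ domains. Wang \cite{W} allowed unbounded drifts and Sobolev diffusion coefficients in $C^{2,1}$ domains. We know of no earlier pathwise uniqueness theorem for general H\"older, or even Lipschitz, oblique fields in Lipschitz domains.

Our proof for H\"older fields uses a change of variables $\Phi$, in the manner of Zvonkin \cite{Z} and Veretennikov \cite{V}, that turns $\gamma$ into a constant vector. The idea of removing a H\"older direction of reflection in this way, and of then applying It\^o's formula to a logarithm, comes from \cite{BB}. There $|D^2\Phi|\le Ch^{\alpha-1}$, where $h$ is the distance to the boundary, and this bound is square integrable along the process. In a Lipschitz domain one only obtains $|D^2\Phi|\le Ch^{\eps-1}$ with a small $\eps>0$, which is not enough. The main new step is to control $D^2\Phi$ by a function that vanishes on the boundary, and to estimate that function through a Hardy inequality for the occupation measure of the reflected process.

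Several other ideas are borrowed. Test functions that are flat in the direction of reflection are due to Dupuis and Ishii \cite{DI90}. Treating an oblique derivative as the solution of a Dirichlet problem is familiar from Lieberman \cite{L} and Safonov \cite{Sa}. Approximation by small inward jumps appears in Kang and Williams \cite{KW}, and logarithmic functionals are used for rough flows by Crippa and De Lellis \cite{CD}. We do not address the PDE results of \cite{LO}.

Section \ref{main} contains the assumptions and the two theorems. Section \ref{test} constructs the test functions and $\Phi$. Section \ref{SP} treats the Skorohod problem and weak existence, and Section \ref{occ} the occupation estimates. The theorems are proved in Section \ref{SDE}.

\section{Preliminaries and statement of main results}\label{main}

Let $\Omega'\subset\R^{1+n}$ be bounded and open, and let $\Omega=\Omega'\cap([0,T]\times\R^n)$. We assume that all sections $\Omega_t=\{x:(t,x)\in\Omega\}$, $t\in[0,T]$, are nonempty. Put
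\[
d(t,x)=\operatorname{dist}(x,\Omega_t),\qquad \Sigma=\{(t,x):t\in[0,T],\ x\in\partial\Omega_t\}.
\]
We write $x=(x',x_n)$, $e=(0,\dots,0,1)$, and $B(x,r)$ for a closed ball. The letter $D$ denotes spatial derivatives. Points of space-time are $p=(t,x)$, with
\[
\|p\|=|t|^{1/2}+|x|,\qquad Q_r(p)=[t,t+r^2]\times B(x,r).
\]
The space $C^\beta$, $0<\beta<1$, consists of the bounded functions that are $\beta$-H\"older with respect to $\|\cdot\|$. For a process $X$ we put $\X_t=(t,X_t)$. The positive constants $c,C$ may change from line to line.

\subsection{Assumptions on the domain and directions of reflection}

Throughout, we assume that for some $\rho\in(0,1)$
\begin{gather}
\gamma:[0,T]\times\R^n\to B(0,1)\text{ is continuous, and }|\gamma|=1\text{ on }\Sigma,\label{gam}\\
B(x-\zeta\gamma(t,x),\zeta\rho)\subset\Omega_t^c\quad\text{for }(t,x)\in\Sigma,\ 0\le\zeta\le\rho,\label{cone}\\
t\mapsto d(t,x)\text{ is continuous for every }x.\label{cont}
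\end{gather}
Condition \eqref{cone} is the cone condition of \cite{DI93,LO}. Since $d$ is Lipschitz in $x$, it is jointly continuous. Hence $\overline\Omega=\{d=0\}$ and $\Sigma=\overline\Omega\setminus\Omega$ are compact, and
\[
\omega(r)=\sup_{|t-s|\le r}\sup_x|d(t,x)-d(s,x)|\to0\quad\text{as }r\to0.
\]

\begin{lemma}\label{chart}
Let $p_0\in\Sigma$, and choose orthonormal coordinates with $p_0=(t_0,0)$ and $\gamma(p_0)=e$. Let $L\ge2+2/\rho$. There are a neighbourhood $O$ of $p_0$ in $[0,T]\times\R^n$ and a function $f:\R\times\R^{n-1}\to[-1,1]$ with
\[
|f(t,x')-f(s,y')|\le(1+2/\rho)\big(|x'-y'|+\omega(|t-s|)\big)
\]
such that, with $h(t,x)=x_n-f(t,x')$,
\[
\Omega\cap O=\{h>0\}\cap O,\quad \Sigma\cap O=\{h=0\}\cap O,\quad |\gamma-e|\le1/(2L)\text{ in }O.
\]
\end{lemma}

\begin{proof}
Take $\delta\le\rho/2$ such that $|\gamma-e|<\rho/2$ for $|t-t_0|\le\delta$ and $x\in B=\{|x|<\delta\}$. Let $\mathcal K=\{z:|z'|<\rho z_n/2\}$. Suppose that $x\in\partial\Omega_t\cap B$, $y\in B$ and $x-y\in\mathcal K$. Then $y$ is interior to the ball in \eqref{cone} with $\zeta=x_n-y_n$, so $y\notin\overline\Omega_t$. Thus a segment in $B$ that starts in $\Omega_t$ and has its direction in $\mathcal K$ cannot meet $\partial\Omega_t$. As $\mathcal K$ is open,
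\begin{equation}\label{mono}
(y+\mathcal K)\cap B\subset\Omega_t\quad\text{for all }y\in\overline\Omega_t\cap B.
\end{equation}
Let $\delta_1=\rho\delta/20$. For $t$ near $t_0$, \eqref{cont} shows that $\Omega_t$ meets $B(0,\delta_1)$ and that $-\delta_1e\notin\overline\Omega_t$. By \eqref{mono}, $(x',\delta/2)\in\Omega_t$ and $(x',-\delta/2)\notin\overline\Omega_t$ for $|x'|\le\delta_1$. The segment between these points contains exactly one boundary point $(x',f(t,x'))$, and $f(t,\cdot)$ is $2/\rho$-Lipschitz, again by \eqref{mono}.

The point $(x',f(s,x'))$ is within $\omega(|t-s|)$ of some $y\in\overline\Omega_t$. Therefore
\[
f(t,x')\le y_n+(2/\rho)|x'-y'|\le f(s,x')+(1+2/\rho)\omega(|t-s|).
\]
Extend $f$ by nearest-point projection in $t$ and $x'$, and take $O$ small.
\end{proof}

In particular $h(t,\cdot)$ is $L$-Lipschitz. Hence, for $s\ge0$ and $|z-e|\le1/(2L)$,
\begin{equation}\label{up}
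s/2\le h(t,x+sz)-h(t,x)\le3s/2.
\end{equation}

\subsection{Statement of main results}

Let $W$ be a Wiener process in $\R^m$ for a filtration $(\F_t)$ satisfying the usual conditions. Let $b:[0,T]\times\R^n\to\R^n$ be Borel and $\sigma:[0,T]\times\R^n\to\R^{n\times m}$ continuous, with
\begin{equation}\label{sig}
|\sigma(t,x)-\sigma(t,y)|\le K|x-y|.
\end{equation}

\begin{definition}
A solution starting at $x\in\overline\Omega_0$ is a continuous adapted pair $(X,\ell)$ such that $\X_t\in\overline\Omega$, the process $\ell$ is nondecreasing with $\ell_0=0$, the measure $d\ell$ is carried by $\{t:\X_t\in\Sigma\}$, and
\begin{equation}\label{sde}
X_t=\psi_t+\int_0^t\gamma(\X_s)\,d\ell_s,\qquad \psi_t=x+\int_0^tb(\X_s)\,ds+\int_0^t\sigma(\X_s)\,dW_s.
\end{equation}
It is strong if it is adapted to the augmented filtration of $W$.
\end{definition}

This is the notion used in \cite{LO}, with $\ell$ the total variation of the reflection term.

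\begin{theorem}\label{A}
Assume \eqref{gam}--\eqref{cont} and \eqref{sig}. Let $b$ be continuous, and Lipschitz in $x$ uniformly in $t$. Suppose that each component of $\gamma$ is a difference of two functions $\varphi$ that are convex in $x$ and satisfy
\begin{equation}\label{dc}
|\varphi(t,x)-\varphi(s,x)|\le V(t)-V(s),\qquad 0\le s\le t\le T,
\end{equation}
for some continuous nondecreasing function $V$. Then, for every $x\in\overline\Omega_0$, equation \eqref{sde} has a strong solution and pathwise uniqueness holds.
\end{theorem}

\begin{theorem}\label{B}
Assume \eqref{gam}--\eqref{cont} and \eqref{sig}. Let $b$ be bounded and Borel, and suppose that
\[
\sigma\sigma^T\ge K^{-1}I,\qquad \omega(r)\le Kr^{1/2},\qquad \gamma\in C^\alpha\ \text{ for some }\alpha\in(1/2,1).
\]
Then, for every $x\in\overline\Omega_0$, equation \eqref{sde} has a strong solution and pathwise uniqueness holds.
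\end{theorem}

\begin{remark}
If $\gamma\in C_b^{1,2}$, write $\gamma_i=(\gamma_i+C|x|^2)-C|x|^2$ and take $V(t)=Ct$. Thus Theorem \ref{A} contains \cite[Theorem 2.7]{LO}, with the $W^{1,p}$ condition replaced by continuity.

Theorem \ref{B} puts no restriction on the Lipschitz constant of the domain. It covers the domains of \cite{LO} with $p\ge2$. It also covers normal reflection in fixed bounded $C^{1,\alpha}$ domains, and hence the well-posedness theorems of \cite{BB} (for bounded domains) and \cite{YZ}. It does not contain the results of \cite{BBC} or \cite{W}.

Remark \ref{ex} shows that neither the ellipticity nor the condition on $\omega$ can be deleted from Theorem \ref{B}. We do not know whether $\alpha>1/2$ is sharp. For normal reflection, this is conjectured in \cite{BB}.
\end{remark}

Both theorems follow from weak existence (Lemma \ref{weak}) and pathwise uniqueness (Section \ref{SDE}). Theorem \ref{A} needs only Lemmas \ref{chart}, \ref{g}, \ref{osc}, \ref{weak} and \ref{crit}.

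Only the values of $b$ and $\sigma$ on $\overline\Omega$ matter. After composing them with the projection onto $[0,T]\times B(0,R)$ for a large $R$, we regard them as bounded functions on $\R^{1+n}$, with $\sigma$ uniformly continuous. We extend $\gamma$ to be constant in $t$ on each side of $[0,T]$.

\section{Construction of test functions}\label{test}

We work in the coordinates of Lemma \ref{chart}. The first test function is an explicit variant of the one in \cite{DI90}. For $\delta>0$ let
\[
g(z)=|z'|^6+\big((z_n^2-16L^2|z'|^2)^+\big)^3,\qquad g_\delta=\log(1+\delta^{-6}g).
\]

\begin{lemma}\label{g}
We have $g_\delta\in C^2(\R^n)$ and $|D^kg_\delta(z)|\le C(|z|+\delta)^{-k}$ for $k=1,2$. Let $(t,x),(t,y)\in O\cap\overline\Omega$ and $|z-(x-y)|\le|x-y|/(16L)$. Then $\partial_ng_\delta(z)\le0$ if $(t,x)\in\Sigma$, and $\partial_ng_\delta(z)\ge0$ if $(t,y)\in\Sigma$.
\end{lemma}

\begin{proof}
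The function $g$ is $C^2$, even, homogeneous of degree six and positive off the origin. This gives the bounds. If $\partial_ng(z)>0$, then $z_n>4L|z'|$. With $U=x-y$ we get $|U|\le2|z|\le4z_n$, so $|z-U|\le z_n/(4L)$. Hence
\[
h(t,x)\ge h(t,x)-h(t,y)\ge U_n-L|U'|\ge\tfrac34z_n-\tfrac12z_n>0,
\]
and $(t,x)\notin\Sigma$. The other statement follows by symmetry.
\end{proof}

For the rest of this section we assume the hypotheses of Theorem \ref{B} and $t_0<T$. We take $L$ so large that $|h(p)-h(q)|\le L\|p-q\|$, and put
\[
G=\{h>0\}\subset\R^{1+n},\qquad a=\tfrac12\sigma\sigma^T,\qquad \cL=\partial_t+a:D^2+b\cdot D.
\]

Call an It\^o process \emph{admissible} if its drift is bounded by $K_1$ and its diffusion matrix has eigenvalues in $[K_1^{-1},K_1]$. Here $K_1$ is fixed so that $\psi$ is admissible. We use the support theorem \cite[Section I.8]{Bass} in the following scaled form. For each $A\ge1$ there is $c_A>0$ such that
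\begin{equation}\label{supp}
\mathbb P\Big(\sup_{s\le2r^2}|\xi_{\tau+s}-\xi_\tau-\pi(s)|\le r/A\ \Big|\ \F_\tau\Big)\ge c_A.
\end{equation}
This holds for all admissible $\xi$, all $r\le1$, all finite stopping times $\tau$, and all $\F_\tau$-measurable paths $\pi$ with $\pi(0)=0$ and Lipschitz constant at most $A/r$.

\begin{lemma}\label{kill}
There is $\eps\in(0,1/4]$ with the following properties. Let $\xi$ be admissible with $(t,\xi_t)=p=(t,x)$ and $0<h(p)\le r\le1$. Let $\tau$ be the time at which $(s,\xi_s)$ hits $\partial G$. Conditionally on $\F_t$:
\begin{enumerate}
\item[(i)] with probability at least $c$, we have $\tau\le t+r^2$ and $|\xi-x|\le4Lr$ on $[t,\tau]$;
\item[(ii)] $(s,\xi_s)$ leaves $Q_r(p)$ before $\tau$ with probability at most $C(h(p)/r)^{2\eps}$;
\item[(iii)] $\E\int_t^\tau(h^{\alpha-2}1_{\{h\le r\}})(s,\xi_s)\,ds\le Cr^\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
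For (i), use \eqref{supp} with $\pi(s)=-3Lse/r$. At time $t+r^2$ we then have $h\le r-3Lr+2Lr<0$. This argument also applies at stopping times.

At the exit from $Q_\lambda(p)$ with $\lambda\ge h(p)$, we have $h\le3L\lambda$. By (i), $\tau$ then precedes the exit from $Q_{14L^2\lambda}(p)$ with conditional probability at least $c$. Iteration gives (ii).

Applying (i) at successive visits to $\{h\le\lambda\}$ that are at least $\lambda^2$ apart shows that the expected time spent in this set before $\tau$ is at most $C\lambda^2$. Summing over $\lambda=2^{-j}r$ gives (iii).
\end{proof}

Let $S^\beta$ be the class of $F\in C^\infty(G)$ such that $|D^kF|\le C_{k,H}h^{\beta-k}$ on $\{0<h\le H\}$, for all $k\ge0$ and $H>0$. Choose a smooth partition of unity $(\zeta_j)_{j\ge0}$ on $G$ with $|\partial_t^iD^k\zeta_j|\le C_{i,k}2^{j(2i+k)}$. We require $\zeta_0$ to be supported in $\{h\ge1\}$, and $\zeta_j$ in $\{2^{-j}\le h\le2^{2-j}\}$ for $j\ge1$.

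For $F\in C^\alpha(\R^{1+n})$ put $\widetilde F=\sum\zeta_jF_j$, where $F_j$ is the mollification of $F$ at parabolic scale $2^{-j}$. Then
\[
|\widetilde F-F|\le Ch^\alpha,\qquad D\widetilde F\in S^{\alpha-1},\qquad \partial_t\widetilde F\in S^{\alpha-2}.
\]
Define $\widetilde a=\sum\zeta_ja_j$ similarly, mollifying at scale $2^{-j}$ in space and so finely in time that $|a_j-a|\le C2^{-j}$. Then $\widetilde a$ has the same ellipticity bounds as $a$, $|\widetilde a-a|\le Ch$ and $D\widetilde a\in S^0$. Put $\cP=\partial_t+\widetilde a:D^2$.

For $F\in C^\infty(G)$, $h(p)\le H$ and $r\le h(p)/(4L)$, we have the interior estimate
\begin{equation}\label{int}
r^k\sup_{Q_{r/2}(p)}|D^kF|\le C_{k,H}\Big(\sup_{Q_r(p)}|F|+\sum_{j\le k+n}r^{2+j}\sup_{Q_r(p)}|D^j\cP F|\Big).
\end{equation}
Indeed, after rescaling to $r=1$, all spatial derivatives of the coefficients are bounded. One differentiates in $x$ and applies Caccioppoli's and Sobolev's inequalities. No regularity in time enters the constant.

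We shall often join two points $p,q\in\overline G$ by the following \emph{standard path}. It goes up from $p$ by $2L\|p-q\|e$, then across to $q+2L\|p-q\|e$, first in space and then in time, and finally down to $q$. On the middle part, $h\ge h(p)+L\|p-q\|$. Let $G'=\overline G\cap\{x_n\le2\}$.

\begin{lemma}\label{solve}
There is a linear map that sends $\vartheta\in C^\eps(\partial G)$ to a function $u\in C^\infty(G)$, with $u$ and $Du$ continuous on $\overline G$, such that
\[
\partial_nu=\vartheta\text{ on }\partial G,\qquad \|Du\|_{C^\eps(G')}\le C\|\vartheta\|_{C^\eps},\qquad D^2u,\ \partial_tu,\ D\cP u\in S^{\eps-1}.
\]
\end{lemma}

\begin{proof}
Let $\mathcal V(p)$ be the expected value of $\vartheta$ at the point where the $\cP$-diffusion started from $p$ hits $\partial G$. This hitting time is finite because $f\ge-1$. The function $\mathcal V$ is bounded and smooth in $G$, and $\cP\mathcal V=0$. By Lemma \ref{kill}(ii),
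\[
|\mathcal V(p)-\vartheta(p-h(p)e)|\le C\|\vartheta\|_{C^\eps}h(p)^\eps.
\]
So \eqref{int} gives $D\mathcal V\in S^{\eps-1}$, and the equation gives $\partial_t\mathcal V\in S^{\eps-2}$. All constants are proportional to $\|\vartheta\|_{C^\eps}$. Set
\[
u(t,x)=-\int_{x_n}^2\mathcal V(t,x',s)\,ds,\qquad\text{so that }\partial_nu=\mathcal V.
\]
All spatial derivatives of $u$ and $\partial_tu$ are bounded on $\{x_n=2\}$. Integrating in $x_n$ from this hyperplane shows that $Du$ is bounded on $G'$ and that $D^2u,\partial_tu\in S^{\eps-1}$. Moreover,
\[
\partial_n\cP u=\cP\mathcal V+\partial_n\widetilde a:D^2u=\partial_n\widetilde a:D^2u\in S^{\eps-1}.
\]
Hence $\partial_nD\cP u\in S^{\eps-2}$, and another integration gives $D\cP u\in S^{\eps-1}$. The H\"older estimate follows by integrating the bounds $|D^2u|\le Ch^{\eps-1}$ and $|\partial_tDu|\le Ch^{\eps-2}$ along standard paths.
\end{proof}

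Fix $\nu>(n+2)/(1-\alpha)$, so that $\nu>2(n+1)$. Since $a$ is bounded, uniformly elliptic and uniformly continuous, there is $\lambda_0>0$ such that
\[
\partial_t+a:D^2-\lambda_0:\ W^{1,2}_\nu(\R^{1+n})\to L^\nu(\R^{1+n})
\]
is an isomorphism \cite[Chapter 5]{K08}. Also, $\|Du\|_{C^\alpha}\le C\|u\|_{W^{1,2}_\nu}$ by \cite[Lemma II.3.3]{LSU}. For $r_0>0$ write $N_s=\{p:\|p-p_0\|<sr_0\}$. We take $r_0<1/4$ so small that $N_2\cap\{t\ge0\}\subset O\cap\{t<T\}$.

\begin{lemma}\label{Phi}
If $r_0$ is small enough, there is an $\R^n$-valued map $\Phi=x+u_0+u_1$, with $u_0\in W_\nu^{1,2}$ and the components of $u_1$ as in Lemma \ref{solve}, such that:
\begin{enumerate}
\item[(i)] $D\Phi\,\gamma=e$ on $\partial G\cap N_1$;
\item[(ii)] $|\Phi(t,x)-\Phi(t,y)-(x-y)|\le|x-y|/(16L)$ for $(t,x),(t,y)\in\overline G\cap N_{1/(32L)}$;
\item[(iii)] $\cL\Phi=\widehat b$ a.e.\ in $G\cap N_1$, where $\widehat b$ is locally Lipschitz in $x$ and $|D\widehat b|\le Ch^{\eps-1}$.
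\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be a cutoff that equals one on $N_1$, vanishes outside $N_2$, and is $1/r_0$-Lipschitz for $\|\cdot\|$. Given a matrix field $J\in C^\eps(G')$, define $u_0$ by
\[
(\partial_t+a:D^2-\lambda_0)u_0=-1_G\,\chi Jb.
\]
Let $u_1$ be given by Lemma \ref{solve} with $\vartheta=\chi J(e-\gamma)-\partial_nu_0$. We have $\|\chi b\|_{L^\nu}\le Cr_0^{(n+2)/\nu}$. Since $\gamma(p_0)=e$, we also have $\|\chi(e-\gamma)\|_{C^\eps}\le Cr_0^{\alpha-\eps}$. Thus the linear operator $\mathcal TJ=Du_0+Du_1$ on $C^\eps(G')$ has a norm that tends to zero with $r_0$.

For small $r_0$ we can therefore solve $J=I+\mathcal TJ$. Then $D\Phi=J$, and $J-I$ is as small as we wish. Integration along standard paths gives (ii). On $\partial G\cap N_1$,
\[
Je-e=\partial_nu_0+\vartheta=J(e-\gamma),
\]
which is (i). Finally, in $G\cap N_1$ the terms $Jb$ cancel, and $\cL\Phi$ equals
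\[
\widehat b=\lambda_0u_0+\cP u_1+(a-\widetilde a):D^2u_1.
\]
Now (iii) follows from Lemma \ref{solve} and the bounds $|a-\widetilde a|\le Ch$, $|D(a-\widetilde a)|\le C$.
\end{proof}

From now on $r_0$ is fixed, and constants may depend on it. The bound $|D^2u_1|\le Ch^{\eps-1}$ is too weak for uniqueness, so we look for a better one. Put $F=e-\gamma-Du_0\,\gamma\in C^\alpha$. Let $\chi_1$ be a smooth cutoff with compact support in $N_{1/2}$ and equal to one on $N_{1/4}$. Define
\begin{gather*}
v=\chi_1\,(Du_1\,\widetilde\gamma-\widetilde F),\qquad v_r^*(p)=\sup_{Q_r(p)\cap\overline G}|v|,\\
\Psi_r(p)=r^{\alpha-1}+\int_r^\infty v_R^*(p)\frac{dR}{R^2},\qquad H_\delta(p)=\int_{h(p)}^1\frac{\Psi_r(p)^2}{r+\delta}\,dr.
\end{gather*}

\begin{lemma}\label{v}
The function $v$ is continuous on $\overline G$, vanishes on $\partial G$, and satisfies $|\cP v|+|\cL v|\le Ch^{\alpha-2}$. For $r\le h(p)/(4L)$ and $h(p)\le1$,
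\begin{equation}\label{intv}
r|Dv|+r^2|D^2v|+r^2|\partial_tv|\le C(v_r^*(p)+r^\alpha)\quad\text{on }Q_{r/2}(p).
\end{equation}
Moreover, for $p=(t,x)$ and $q=(t,y)$ in $G\cap N_{1/(64L)}$,
\begin{equation}\label{two}
\frac{|Du_1(p)-Du_1(q)|^2}{(|x-y|+\delta)^2}\le C\big(H_\delta(p)+H_\delta(q)\big).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{Phi}(i), $v=0$ on $\partial G$. We have
\[
\cP Du_1=D\cP u_1-D\widetilde a:D^2u_1\in S^{\eps-1},\qquad \cP\widetilde\gamma,\ \cP\widetilde F\in S^{\alpha-2}.
\]
The product rule gives $\cP v\in S^{\alpha-2}$ and $Dv\in S^{\eps-1}$. Hence $(\cL-\cP)v=O(h^{\eps-1})$, and \eqref{intv} follows from \eqref{int}.

Let $p\in G\cap N_{1/8}$ and $p_s=p+s\gamma(p)$ for $0\le s\le r_0/8$, where the shift is in space. Put $h_s=h(p)+s$. By \eqref{up}, $h(p_s)$ is comparable to $h_s$. In $N_{1/4}$ we have $D^2v=(D^2Du_1)\widetilde\gamma+O(h^{\alpha-2})$ and $|D^3u_1|\le Ch^{-2}$. Also $|\widetilde\gamma(p_s)-\gamma(p)|\le Ch_s^\alpha$. Using \eqref{intv} at $p_s$, we obtain
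\[
\Big|\frac d{ds}D^2u_1(p_s)\Big|\le|D^2v(p_s)|+Ch_s^{\alpha-2}\le C\big(h_s^{-2}v^*_{2h_s}(p)+h_s^{\alpha-2}\big).
\]
Since $D^2u_1(p_{r_0/8})$ is bounded, integration gives $|D^2u_1(p)|\le C\Psi_{h(p)}(p)$.

The function $\Psi_r(p)$ decreases in $r$. If $p'$ has the same time coordinate as $p$ and $\|p'-p\|\le Ar$, then $\Psi_{r/A}(p')\le C_A\Psi_r(p)$, by inclusion of cylinders. With $\lambda=|x-y|$, integration along the standard path therefore gives
\[
|Du_1(p)-Du_1(q)|\le C\int_0^\lambda\big(\Psi_{h(p)+s}(p)+\Psi_{h(q)+s}(q)\big)\,ds.
\]
By the Cauchy--Schwarz inequality, it remains to bound
\[
\frac1{\lambda+\delta}\int_h^{h+\lambda}\Psi_r(p)^2\,dr,\qquad h=h(p),
\]
by $CH_\delta(p)$. If $\lambda\ge h$, this holds because $r\le2\lambda$ in the integral. If $\lambda<h$, the expression is at most $\Psi_h(p)^2h/(h+\delta)\le C\int_h^{2h}\Psi_r(p)^2(r+\delta)^{-1}dr$.
\end{proof}

\section{The Skorohod problem}\label{SP}

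The following deterministic estimate uses only \eqref{gam}--\eqref{cont}.

\begin{lemma}\label{osc}
Let $\psi$ be continuous. Let $\ell$ be nondecreasing and right-continuous, with jumps at most $\eta\ge0$. Suppose that
\[
X_t=\psi_t+\int_{(0,t]}\gamma(s,X_{s-})\,d\ell_s\in\overline\Omega_t
\]
and that $d\ell$ is carried by $\{s:X_{s-}\in\partial\Omega_s\}$. Put $\Delta=\operatorname{osc}_{[s,t]}\psi+\omega(t-s)+\eta$. There is $\delta_0=\delta_0(\Omega,\gamma)>0$ such that $\Delta+(t-s)\le\delta_0$ implies $\ell_t-\ell_s\le(1+2/\rho)\Delta$.
\end{lemma}

\begin{proof}
Choose $\delta_1\le\rho$ such that $\gamma$ differs by at most $\rho/2$ between points of $\overline\Omega$ that are $\delta_1$-close in time and $2\delta_1$-close in space. Take $\delta_0$ with $(1+2/\rho)\delta_0<\delta_1$.

Let $u\in(s,t]$ satisfy $X_{u-}\in\partial\Omega_u$ and $\zeta:=\ell_{u-}-\ell_s\le\delta_1$. Then $X$ oscillates by at most $2\delta_1$ on $[s,u)$. So the point
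\[
y=X_s+\psi_u-\psi_s=X_{u-}-\int_{(s,u)}\gamma\,d\ell
\]
is within $\zeta\rho/2$ of $X_{u-}-\zeta\gamma(u,X_{u-})$. By \eqref{cone}, $\zeta\rho/2\le d(u,y)\le\Delta$. Thus $d\ell$ gives no mass to the set of $u\in(s,t]$ with $2\Delta/\rho<\ell_{u-}-\ell_s\le\delta_1$. As the jumps are at most $\eta$, this forces $\ell_t-\ell_s\le2\Delta/\rho+\eta$.
\end{proof}

\begin{lemma}\label{weak}
Under the hypotheses of either theorem, \eqref{sde} has a weak solution.
\end{lemma}

\begin{proof}
In the case of Theorem \ref{B}, Girsanov's theorem reduces the claim to $b=0$. So we may assume that $b$ is continuous and Lipschitz in $x$.

By \eqref{up} and compactness, $x+\gamma(t,x)/k\in\Omega_t$ for all $(t,x)\in\Sigma$ when $k$ is large. Start $X^k$ at $x$, or at $x+\gamma(0,x)/k$ if $x\in\partial\Omega_0$. Let it solve the unreflected SDE in $\Omega$, and let it jump by $\gamma/k$ whenever it hits $\Sigma$. Let $k\ell^k_t$ be the number of jumps in $(0,t]$, and let $\psi^k$ be the continuous part of $X^k$, including its initial value.

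The coefficients are bounded, so $\psi^k$ has a limit at any accumulation point of the jump times. Lemma \ref{osc} with $\eta=1/k$ then rules out such a point. The processes $\psi^k$ are tight in $C([0,T],\R^n)$. By Lemma \ref{osc}, the quadruples $(W,\psi^k,\ell^k,X^k)$ are tight and have continuous limit points.

Pass to a subsequence and a Skorohod representation, so that they converge uniformly to $(W,\psi,\ell,X)$. Then $\X_t\in\overline\Omega$ and $d\ell^k\to d\ell$ weakly. Hence
\[
X_t=\psi_t+\int_0^t\gamma(\X_s)\,d\ell_s,\qquad\int_0^T\operatorname{dist}(\X_s,\Sigma)\,d\ell_s=0.
\]
The limit $W$ is a Wiener process for the filtration generated by the quadruple. The convergence theorem for stochastic integrals \cite[Theorem 2.2]{KP} shows that $\psi$ has the form in \eqref{sde}.
\end{proof}

Now assume the hypotheses of Theorem \ref{B}. Let $(X,\ell)$ be any solution, and keep the notation of Section \ref{test}. Put
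\[
\Sigma_r=N_1\cap\{0\le h\le r\},\qquad \mu(B)=\E\int_0^T1_{B\cap N_1}(\X_t)\,dt.
\]
Below, $R_0>0$ is a fixed number, small compared with $r_0$, $\delta_0$ and $T-t_0-r_0^2$. It is chosen so that all cylinders of size $CR_0$ used near $N_{1/2}$ lie in $N_1$, and those used near $N_1$ lie in $N_2$.

\begin{lemma}\label{layer}
For $0<r\le R\le R_0$ and $t\le T-2R^2$,
\begin{gather}
\E\Big[(\ell_{t+2R^2}-\ell_t)^8+\sup_{t\le s\le t+2R^2}|X_s-X_t|^8\ \Big|\ \F_t\Big]\le CR^8,\label{mom}\\
\E\Big[\int_t^{t+R^2}1_{\Sigma_r}(\X_s)\,ds\ \Big|\ \F_t\Big]\le CrR.\label{lay}
\end{gather}
In particular, $\mu(\Sigma_r)\le Cr$ for all $r>0$.
\end{lemma}

\begin{proof}
Let $A$ be the least number such that $|\psi_s-\psi_u|\le AR^{1/2}|s-u|^{1/4}$ on $[t,t+2R^2]$. By scaling and Kolmogorov's criterion, every conditional moment of $A$ is bounded by a constant. Divide the interval into $1+\lceil2A^4\rceil$ equal parts. On each part $\psi$ oscillates by at most $R$, so $\ell$ increases by at most $CR$ by Lemma \ref{osc}. This proves \eqref{mom}.

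Let $\tau_1$ be the first visit of $\X$ to $\overline{\Sigma_r}$ from time $t$ on, and $\tau_{i+1}$ the first visit from time $\tau_i+r^2$ on. Let $\mathcal N$ be the number of $\tau_i\le t+R^2$. The integral in \eqref{lay} is at most $\mathcal Nr^2$.

By \eqref{supp}, with conditional probability at least $c$, the increment $\psi_{\tau_i+r^2}-\psi_{\tau_i}$ is within $r$ of $-4Lre$. On this event, the point $X_{\tau_i}+\psi_{\tau_i+r^2}-\psi_{\tau_i}$ has $h\le-Lr$ at time $\tau_i+r^2$. It is therefore at distance at least $r$ from the domain, so $\ell_{\tau_i+r^2}-\ell_{\tau_i}\ge r$. Consequently
\[
cr\,\E[\mathcal N\mid\F_t]\le\E[\ell_{t+2R^2}-\ell_t\mid\F_t]\le CR.\qedhere
\]
\end{proof}

In particular $\E\ell_T<\infty$. Krylov's estimate \cite{K86} applies to bounded continuous semimartingales whose diffusion matrix is bounded and uniformly elliptic and whose finite variation part has integrable variation. It gives
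\begin{equation}\label{kry}
\E\int_0^T|F(\X_t)|\,dt\le C\|F\|_{L^{n+1}(\R^{1+n})}\quad\text{for all Borel }F.
\end{equation}

\section{Occupation estimates near the boundary}\label{occ}

We keep the setting of Lemma \ref{layer} and let $v$ be as in Lemma \ref{v}. The aim is Lemma \ref{log}, which estimates $H_\delta$ along the process. The first step is the Hardy inequality \eqref{hardy} and its consequence, for which $\alpha>1/2$ is essential.

\begin{lemma}\label{energy}
As $r\to0$, we have $\int_{\Sigma_r}|v|^2d\mu=o(r^2)$.
\end{lemma}

\begin{proof}
We treat each component separately, so let $v$ be scalar. For $\kappa>0$ put
\[
v_\kappa=(|v|-\kappa)^+,\qquad\mathcal E_\kappa=\int_{\{|v|>\kappa\}}|Dv|^2d\mu.
\]
The quantity $\mathcal E_\kappa$ is finite because $\{|v|\ge\kappa\}$ is compact in $G$.

Let $r\le R_0$, and suppose that $\X_t\in\Sigma_r$ and $|v(\X_t)|>\kappa$. Let $\tau$ be the first $s\ge t$ at which $|v(\X_s)|=\kappa$, or $|X_s-X_t|=5Lr$, or $s=t+r^2$. There is no reflection on $[t,\tau]$, so there $X$ agrees with an admissible process. By Lemma \ref{kill}(i), $|v(\X_\tau)|=\kappa$ with conditional probability at least $c$. It\^o's formula and Lemma \ref{kill}(iii) give
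\[
c\,v_\kappa(\X_t)\le\E\big[|v(\X_\tau)-v(\X_t)|\,\big|\,\F_t\big]\le C\,\E\Big[\int_t^\tau|Dv(\X_s)|^2ds\,\Big|\,\F_t\Big]^{1/2}+Cr^\alpha.
\]
Square, take expectations and integrate in $t$. Since $\mu(\Sigma_r)\le Cr$, we obtain
\begin{equation}\label{hardy}
r^{-2}\int_{\Sigma_r}v_\kappa^2\,d\mu\le C\int_{\Sigma_{Cr}\cap\{|v|>\kappa\}}|Dv|^2d\mu+Cr^{2\alpha-1},
\end{equation}
with $C$ independent of $\kappa$.

Next apply It\^o's formula to $v_\kappa^2$, which is a $C^{1,1}$ function of $v$. It vanishes near $\Sigma$, so $\ell$ does not contribute. Splitting into dyadic layers $\{r/2<h\le r\}$, $r=2^{-j}R_0$, and using \eqref{hardy}, we get
\begin{align*}
\mathcal E_\kappa\le C+C\int v_\kappa h^{\alpha-2}d\mu
&\le C+C\sum_rr^{\alpha-2}\mu(\Sigma_r)^{1/2}\Big(\int_{\Sigma_r}v_\kappa^2d\mu\Big)^{1/2}\\
&\le C+C(1+\mathcal E_\kappa)^{1/2}\sum_rr^{\alpha-1/2}.
\end{align*}
The last series converges, so $\mathcal E_\kappa\le C$. Letting $\kappa\to0$ shows that $|Dv|^21_{\{v\ne0\}}\in L^1(\mu)$. Now let $\kappa\to0$ in \eqref{hardy}. Since $v=0$ on $\partial G$, the right-hand side tends to zero with $r$ by dominated convergence.
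\end{proof}

Next we replace $|v|$ by its supremum over cylinders. Put $\phi_r=(v_r^*)^21_{\Sigma_r}$ for $r\le R_0$, and let $\phi_r$ be the constant $\sup|v|^2$ for $r>R_0$. Define
\[
I(r)=r^{-2}\,\E\int_0^T\phi_r(\X_t)\,dt.
\]

\begin{lemma}\label{I}
The function $I$ is bounded on $(0,\infty)$, and $I(r)\to0$ as $r\to0$.
\end{lemma}

\begin{proof}
Let $\theta\le1/(8L)$ and $r\le R_0/2$. We claim that
\begin{equation}\label{step}
\begin{split}
\phi_r(\X_t)\le{}&C\theta^{4\eps}\phi_{2r}(\X_t)+Cr^{2\alpha}1_{\Sigma_r}(\X_t)\\
&+C_\theta r^{-2}\,\E\Big[\int_t^{t+2r^2}(|v|^21_{\Sigma_{5Lr}})(\X_u)\,du\,\Big|\,\F_t\Big],
\end{split}
\end{equation}
where $C$ does not depend on $\theta$. We may assume that $p=(t,x)=\X_t$ satisfies $\phi_r(p)>0$. Choose measurably a point $q=(s,y)\in Q_r(p)\cap G$ with $|v(q)|\ge v_r^*(p)/2$.

Suppose first that $h(q)<\theta r$. Run the $\cP$-diffusion from $q$ until it hits $\partial G$ or leaves $Q_r(q)$. It\^o's formula and Lemma \ref{kill}(ii), (iii) give $|v(q)|\le C\theta^{2\eps}v^*_{2r}(p)+Cr^\alpha$. This implies \eqref{step}.

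Suppose next that $h(q)\ge\theta r$, and put $\eta=\theta^2$. By \eqref{intv} with radius $\theta r/(4L)$,
\[
|v-v(q)|\le C\theta\big(v^*_{2r}(p)+r^\alpha\big)\quad\text{on }Q_{\eta r}(q)\subset\Sigma_{5Lr}.
\]
So it suffices to show that, with conditional probability at least $c_\theta$, the process $\X$ spends time $\eta^2r^2/2$ in $Q_{\eta r}(q)$.

Put $\kappa=\eta/(5L)$ and consider the following piecewise linear path. It starts from $x$ at time $t$ and reaches $y+4Lre$ at time $t+\kappa^2r^2$. It rests there until $s+\eta^2r^2/4$, descends to $y$ by time $s+\eta^2r^2/2$, and rests at $y$ until $s+\eta^2r^2$. We have $h\ge-L\kappa r$ on the first leg and $h>0$ on the others.

By \eqref{supp}, with conditional probability at least $c_\theta$, the process $x+\psi_u-\psi_t$ stays within $\kappa r$ of this path. On that event, as long as $\X$ stays in $O$, \eqref{up} gives
\[
h(\X_u)\ge-2L\kappa r+\tfrac12(\ell_u-\ell_t).
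\]
Thus $\ell$ cannot increase once $\ell_u-\ell_t>4L\kappa r$. It follows that $X$ stays within $5L\kappa r=\eta r$ of the path, and in particular $\X$ stays in $O$. During the last leg it lies in $Q_{\eta r}(q)$. This proves \eqref{step}.

Take expectations in \eqref{step} and integrate in $t$. Lemmas \ref{layer} and \ref{energy} give $I(r)\le C\theta^{4\eps}I(2r)+o(1)$ as $r\to0$, for each fixed $\theta$. Choose $\theta$ with $C\theta^{4\eps}\le1/2$. Since $I(r)\le Cr^{-2}$, iteration proves the lemma.
\end{proof}

\begin{lemma}\label{log}
As $\delta\to0$, we have $\int H_\delta\,d\mu=o(\log(1/\delta))$.
\end{lemma}

\begin{proof}
Let $r\le R\le R_0$. If $p\in\overline\Omega$, $\lambda\ge R$ and $q\in Q_\lambda(p)$, then $\phi_R(q)\le\phi_{3L\lambda}(p)$. Indeed, $Q_R(q)\subset Q_{2\lambda}(p)$, and $h(q)\le R$ implies $h(p)\le3L\lambda$.

For $t\le T-2R^2$, let $j(t)$ be the least $j\ge0$ such that $\X$ stays in $Q_{2^jR}(\X_t)$ during $[t,t+R^2]$. Let $\Theta_t$ be the time it spends in $\Sigma_r$ during this interval. By \eqref{mom} and \eqref{lay},
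\[
\E\big[\Theta_t1_{\{j(t)=j\}}\,\big|\,\F_t\big]\le C\min(rR,2^{-8j}R^2)\le CR^2(r/R)^{1/2}2^{-4j}.
\]
Therefore
\[
\E\int_t^{t+R^2}(\phi_R1_{\Sigma_r})(\X_s)\,ds\le CR^2(r/R)^{1/2}\sum_{j\ge0}2^{-4j}\,\E\,\phi_{3L2^jR}(\X_t).
\]
Integrate in $t$ and divide by $R^2$. Using \eqref{lay} directly on the initial interval $[0,R^2]$, we find
\[
\int_{\Sigma_r}(v_R^*)^2d\mu\le C\Big(\frac rR\Big)^{1/2}R^2\mathcal J(R),\qquad \mathcal J(R)=\sup\phi_R+\sum_{j\ge0}2^{-2j}I(3L2^jR).
\]
The function $\mathcal J$ is bounded and tends to zero at $0$. This follows from Lemma \ref{I} and the fact that $v$ is uniformly continuous and vanishes on $\partial G$.

Put $\beta(r)=\int_{\Sigma_r}\Psi_r^2\,d\mu$. For $r\le R_0$, Minkowski's inequality gives
\[
\beta(r)^{1/2}\le Cr^{\alpha-1/2}+C\int_r^{R_0}\Big(\frac rR\Big)^{1/4}\mathcal J(R)^{1/2}\frac{dR}R+Cr^{1/2}.
\]
So $\beta$ is bounded on $(0,1]$ and $\beta(r)\to0$ as $r\to0$. By Fubini's theorem,
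\[
\int H_\delta\,d\mu=\int_0^1\frac{\beta(r)}{r+\delta}\,dr=o(\log(1/\delta)).\qedhere
\]
\end{proof}

\section{SDEs with oblique reflection}\label{SDE}

By Lemma \ref{weak} and the Yamada--Watanabe theorem, in the general form of \cite[Theorem 1.5]{Ku}, it remains to prove pathwise uniqueness. Let $(X,\ell)$ and $(Y,\widetilde\ell)$ be solutions with the same filtration, Wiener process and starting point. Put
\[
U=X-Y,\qquad S=\inf\{t:U_t\ne0\}\wedge T.
\]
For a relatively open set $O'$, let $S'$ be the first time $t\ge S$ at which $\X_t$ or $\Y_t$ lies outside $O'$, or $T$ if there is none.

It suffices to show that every $p_0\in\overline\Omega$ with $t_0<T$ has a neighbourhood $O'$ for which $U=0$ on $[S,S']$ almost surely. Indeed, on $\{S<T,\ \X_S\in O'\}$ we have $S'>S$, so this event must be null. Countably many such neighbourhoods cover $\overline\Omega\cap\{t<T\}$. Hence $X=Y$, and then $\ell=\widetilde\ell$ because $|\gamma|=1$ on $\Sigma$.

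We take $O'\subset O$ if $p_0\in\Sigma$, and $\overline{O'}\subset\Omega$ if $p_0\in\Omega$.

\begin{lemma}\label{crit}
Let $S\le\tau\le S'$ be a stopping time. Let $Z$ be a continuous semimartingale on $[S,\tau]$ with $|Z-U|\le|U|/(16L)$ and
\[
dZ=e\,(dk-d\widetilde k)+dM+dA.
\]
Here $dk\ll d\ell$ and $d\widetilde k\ll d\widetilde\ell$ are nonnegative, $M$ is a local martingale and $A$ has finite variation. If
\begin{equation}\label{small}
\E\int_S^\tau\Big(\frac{d|A|}{|U|+\delta}+\frac{d\operatorname{tr}\langle M\rangle}{(|U|+\delta)^2}\Big)=o(\log(1/\delta))\quad\text{as }\delta\to0,
\end{equation}
then $U=0$ on $[S,\tau]$ almost surely.
\end{lemma}

\begin{proof}
Apply It\^o's formula to $g_\delta(Z)$, noting that $Z_S=0$. By Lemma \ref{g}, the terms with $dk$ and $d\widetilde k$ are nonpositive. At interior points $p_0$ they are absent. After localization, the bounds in Lemma \ref{g} and \eqref{small} give $\E\,g_\delta(Z_{(t\vee S)\wedge\tau})=o(\log(1/\delta))$ for each $t$. On the other hand, $g_\delta(z)/\log(1/\delta)\to6$ for $z\ne0$. Fatou's lemma and continuity complete the proof.
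\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
For $p_0\in\Omega$, take $Z=U$ in Lemma \ref{crit}. So let $p_0\in\Sigma$.

We first show that $\gamma(\X)$ is a semimartingale. Let $\varphi$ be one of the convex functions in \eqref{dc}. It is locally Lipschitz in $x$, uniformly in $t$. Write $X=x+M^X+A^X$, and stop $X$ so that $M^X$ and $|A^X|$ are bounded. For $s\le t$,
\[
\varphi(t,X_t)\ge\varphi(s,X_s+M^X_t-M^X_s)-(V(t)-V(s))-C(|A^X|_t-|A^X|_s).
\]
By Jensen's inequality, $\varphi(t,X_t)+V(t)+C|A^X|_t$ is a continuous submartingale. This proves the claim.

Choose $O'$ so small that $\kappa=\gamma'/\gamma_n$ satisfies $|\kappa|\le1/(16L)$ on its closure. There $\kappa$ is Lipschitz in $x$, and $\xi_t=\kappa(\X_t)$ is a continuous semimartingale on $[S,S']$. Put
\[
Z=(U'-\xi U_n,\,U_n),\qquad dk=\gamma_n(\X)\,d\ell,\qquad d\widetilde k=\gamma_n(\Y)\,d\widetilde\ell.
\]
Then $|Z-U|\le|U|/(16L)$. With $dP=(b(\X)-b(\Y))\,dt+(\sigma(\X)-\sigma(\Y))\,dW$, integration by parts gives
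\begin{align*}
dZ_n&=dP_n+dk-d\widetilde k,\\
dZ'&=dP'-\xi\,dP_n+(\kappa(\X)-\kappa(\Y))\,d\widetilde k-U_n\,d\xi-d\langle\xi,U_n\rangle.
\end{align*}
Let $\Gamma$ be the sum of $t$, $\widetilde\ell$, $\operatorname{tr}\langle\xi\rangle$ and the variation of the finite variation part of $\xi$, all counted from time $S$. The Lipschitz conditions and the Kunita--Watanabe inequality give
\[
d|A|\le C|U|\,d\Gamma,\qquad d\operatorname{tr}\langle M\rangle\le C|U|^2d\Gamma.
\]
If $\tau$ is the minimum of $S'$ and the time at which $\Gamma$ reaches $j$, then the left-hand side of \eqref{small} is at most $Cj$. Apply Lemma \ref{crit} and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Let $p_0\in\Sigma$, let $\Phi$ be as in Lemma \ref{Phi}, and take $O'=N_{1/(128L)}\cap\{t\ge0\}$. We claim that, on $[S,S']$,
\begin{equation}\label{ito}
d\Phi(\X)=\widehat b(\X)\,dt+(D\Phi\,\sigma)(\X)\,dW+e\,d\ell,
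\end{equation}
and likewise for $Y$.

To justify It\^o's formula for $u_0$, mollify and use \eqref{kry}. For $u_1$, apply it to $u_1(t,x+\eta e)$ and let $\eta\downarrow0$. The function and its gradient converge uniformly. Its time derivative and Hessian converge in $G$ and are dominated by $Ch^{\eps-1}$. This is integrable, because $\mu(\Sigma_r)\le Cr$ implies
\begin{equation}\label{hint}
\mu(\partial G)=0,\qquad\int h^{\eps-1}d\mu<\infty.
\end{equation}
Now \eqref{ito} follows from Lemma \ref{Phi}(i), (iii) and \eqref{kry}.

Put $Z=\Phi(\X)-\Phi(\Y)$. By Lemma \ref{Phi}(ii) and \eqref{ito}, it has the form required in Lemma \ref{crit}, with $k=\ell$ and $\widetilde k=\widetilde\ell$. Integration of $D\widehat b$ along standard paths gives
\[
\frac{d|A|}{|U|+\delta}\le C\big(h(\X)^{\eps-1}+h(\Y)^{\eps-1}\big)\,dt.
\]
By \eqref{hint}, this contributes a bounded amount to \eqref{small}.

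Let $\mathcal M$ be the spatial Hardy--Littlewood maximal function of $|D^2u_0|$. Then $\mathcal M\in L^\nu$. Since $Du_0$ is continuous, for almost every $t$ and all $x,y$ we have
\[
|Du_0(t,x)-Du_0(t,y)|\le C|x-y|\big(\mathcal M(t,x)+\mathcal M(t,y)\big).
\]
Together with \eqref{sig} and \eqref{two}, this yields
\[
\frac{d\operatorname{tr}\langle M\rangle}{(|U|+\delta)^2}\le C\big(1+\mathcal M(\X)^2+\mathcal M(\Y)^2+H_\delta(\X)+H_\delta(\Y)\big)\,dt.
\]
The terms with $\mathcal M$ have finite expected integral, by \eqref{kry} and $\nu>2(n+1)$. The terms with $H_\delta$ contribute $o(\log(1/\delta))$, by Lemma \ref{log} applied to $X$ and to $Y$. Thus \eqref{small} holds with $\tau=S'$, and $U=0$ on $[S,S']$.

For $p_0\in\Omega$, carry out the construction of Lemma \ref{Phi} with $u_1=0$ and with $G$ and $G'$ replaced by $\R^{1+n}$. Then $\widehat b=\lambda_0u_0$ is Lipschitz in $x$, there is no reflection on $[S,S']$, and the same argument applies without the terms involving $h$ and $H_\delta$.
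\end{proof}

\begin{remark}\label{ex}
The two theorems cannot be merged into one that allows both H\"older directions and arbitrary continuous motion. Let $0<\alpha<1$ and $0<\beta<(1-\alpha)/2$. Let $\Omega_0\subset\R^2$ be a smooth bounded domain that agrees with $\{x_2>0\}$ near the origin, and put $\Omega_t=\Omega_0+t^\beta e$. This motion satisfies the $W^{1,p}$ condition of \cite{LO} for $1<p<1/(1-\beta)$.

Let $\gamma(x)$ be a $C^\alpha$ field that has unit length near $\partial\Omega_0$ and points strictly inward on it. Near the origin, let it be a positive multiple of $(\kappa(x_1),1)$, where $\kappa(z)=\operatorname{sgn}(z)\min(|z|,1)^\alpha$. Conditions \eqref{gam}--\eqref{cont} hold for small $T$. Take $b=0$, $\sigma=I$ and $x=0$. Until it leaves a neighbourhood of the origin, the equation reads
\[
X^2=W^2+k,\qquad k_t=\max_{s\le t}(s^\beta-W_s^2),\qquad X^1_t=W^1_t+\int_0^t\kappa(X^1_s)\,dk_s.
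\]
Since $\kappa$ is nondecreasing and $|\kappa|\le1$, the Picard iterations for $X^1$ started from $W^1\pm k$ converge monotonically to adapted solutions $X^\pm$.

Put $y=((1-\alpha)k/2)^{1/(1-\alpha)}$, so that $\int_0^t\kappa(y)\,dk=2y_t$ for small $t$. As $t\to0$ we have $k_t\sim t^\beta$, and $|W_t^1|=o(y_t)$ because $\beta/(1-\alpha)<1/2$. By induction, on a random initial interval all upper iterates lie above $y$ and all lower iterates lie below $-y$. Hence $X^-<0<X^+$ for all small $t>0$, and the two solutions separate at once.

In the fixed domain $\Omega_0$, with $\sigma=0$ and $b=-e$, the equation becomes $\dot X^1=\kappa(X^1)$. So uniqueness also fails in Theorem \ref{B} without ellipticity.
\end{remark}

\end{document}
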